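\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\lpv}{\mathsf L_{pv}}
\newcommand{\km}{k_{\max}}
\newcommand{\ri}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title[Near resonant Boussinesq approximation at critical bandwidths]{Global existence at the critical bandwidths for the near resonant rotating stratified Boussinesq system on a 3-torus}
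\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Sakellaris introduced a near resonant approximation of the rotating stratified Boussinesq system. They proved global existence for large data when the bandwidths of the fast and the mixed interactions decay like $|k|^{-1}$ and $|k|^{-6/5}$. We prove global existence for the rates $|k|^{-1/2}$ and $|k|^{-2/3}$, with bounds uniform in time and in the strength of rotation and stratification. For the fast interactions, lattice point counting is replaced by an estimate of Loomis--Whitney type, based on an analysis of the resonant triads with collinear group velocities. For the mixed interactions, the potential vorticity is split in an anisotropic critical space. Both exponents are critical: for any slower power decay, the underlying estimates fail by a power of the wavenumber.
\end{abstract}
\maketitle

\section{Introduction}
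On the torus $\T=[0,2\pi\mathsf L_1]\times[0,2\pi\mathsf L_2]\times[0,2\pi]$, with arbitrary $\mathsf L_1,\mathsf L_2>0$, consider the rotating stratified Boussinesq system
\begin{equation}\label{bous}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_1\Delta u+\Omega e_3\times u-N\rho e_3=-\nabla p,\qquad \nabla\cdot u=0,\\
\partial_t\rho+u\cdot\nabla\rho-\nu_2\Delta\rho+Nu_3=0 .
\end{cases}
\end{equation}
Here $\nu_1,\nu_2,\Omega,N>0$ and $\eta:=\Omega/N\ne1$. We write $U=(u,\rho)$. All fields have zero mean and divergence-free velocity. Let $\cP$ be the Leray projection acting on the velocity, and let $\boldsymbol\nu=\operatorname{diag}(\nu_1,\nu_1,\nu_1,\nu_2)$. Then \eqref{bous} becomes $\partial_tU+B(U,U)-\cP\boldsymbol\nu\Delta U=N\cL U$, where
\[
B(U,V)=\cP(u\cdot\nabla V),\qquad \cL U=\cP(\rho e_3-\eta e_3\times u,\,-u_3).
\]

Wavevectors range over $\K=(\mathsf L_1^{-1}\Z\times\mathsf L_2^{-1}\Z\times\Z)\setminus\{0\}$. On the modes with wavevector $k$, the operator $\cL$ is skew-Hermitian and has the simple eigenvalues $\ri\sigma\omega(k)$, $\sigma\in\{0,\pm\}$, where
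\[
\omega(k)=|k_\eta|/|k|,\qquad k_\eta=(k_1,k_2,\eta k_3).
\]
Let $r_k^\sigma$ be unit eigenvectors, with $r_k^0=(-k_2,k_1,0,\eta k_3)/|k_\eta|$, and let $\cP_k^\sigma$ be the orthogonal projection onto $r_k^\sigma e^{\ri k\cdot x}$. The slow (S) and fast (F) parts of $U$ are $U_s=\sum_k\cP_k^0U$ and $U_f=U-U_s$. The slow part is determined by the linear potential vorticity
\[
Q=\lpv U:=\partial_1u_2-\partial_2u_1+\eta\partial_3\rho,\qquad \hat Q(k)=\ri|k_\eta|\,\hat U(k)\cdot r_k^0 .
\]

\subsection{The near resonant approximation}
We recall the model of Cheng and Sakellaris \cite{CS}. For $k+m+n=0$ put $\km=\max\{|k|,|m|,|n|\}$. The bandwidths $\delta$ and $\delta^*$ are nonnegative functions of $\km$. The restricted bilinearity is
\[
\wt B(U,V)=\sum\cP_{-n}^{-\sigma_3}B(\cP_k^{\sigma_1}U,\cP_m^{\sigma_2}V),
\]
where the sum runs over $k+m+n=0$ and the following interactions:
\begin{itemize}
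\item SSS and SFF: all those with $\sigma_1=\sigma_2=\sigma_3=0$, or with $\sigma_1=0\ne\sigma_2\sigma_3$;
\item FFF: $\sigma_1\sigma_2\sigma_3\ne0$ and $\min|\omega(k)\pm\omega(m)\pm\omega(n)|\le\delta$, the minimum being over both signs;
\item FFS: $\sigma_3=0$, $\sigma_1\sigma_2<0$ and $|\omega(k)-\omega(m)|\le\delta^*$;
\item FSF: $\sigma_2=0$, $\sigma_1\sigma_3<0$ and $|\omega(k)-\omega(n)|\le\delta^*$.
\end{itemize}
The dissipation is replaced by its diagonal part $\wt A=\sum_{k,\sigma}\nu_k^\sigma|k|^2\cP_k^\sigma$, where $\nu_k^\sigma=\boldsymbol\nu r_k^\sigma\cdot\overline{r_k^\sigma}\ge\nu:=\min\{\nu_1,\nu_2\}$. The approximate system is
\begin{equation}\label{NR}
\partial_tU+\wt B(U,U)+\wt AU=N\cL U .
\end{equation}
The main theorem of \cite{CS} gives global $H^1$ bounds for \eqref{NR} when $\delta\lesssim\km^{-1}$ and $\delta^*\lesssim\km^{-6/5}$. Wider bands retain more of the nonlinearity of \eqref{bous}, so it is natural to ask how far these exponents can be lowered.

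\subsection{Main results}
\begin{theorem}\label{main}
Let $\nu_1,\nu_2>0$ and $\eta\neq1$, and suppose that, for some $C_0>0$,
\begin{equation}\label{band}
\delta\le C_0\,\km^{-1/2},\qquad \delta^*\le C_0\,\km^{-2/3}.
\end{equation}
For every real, divergence-free, zero-mean $U_0\in H^1(\T;\R^4)$, system \eqref{NR} has a unique solution $U\in C([0,\infty);H^1)\cap L^2(0,\infty;H^2)$ with $U(0)=U_0$. It satisfies
\[
\sup_{t\ge0}\|U(t)\|_{H^1}^2+\int_0^\infty\|U\|_{H^2}^2\,dt\le C\big(\|U_0\|_{H^1},\nu,\eta,C_0,\mathsf L_1,\mathsf L_2\big),
\]
with a bound independent of $N$.
\end{theorem}

The lattice point counts in \cite{CS} leave no room for such an improvement, and two different estimates take their place. The first concerns FFF interactions. Below, $\mu$ and $\lambda$ are dyadic numbers and $\Log x=\log(2+x)$.

\begin{theorem}\label{FFF}
Let $1\le\mu\le\lambda$ and $\ve\ge\lambda^{-2/3}$. Let $f_1,f_2,f_3\ge0$ be functions on $\K$, with $f_1$ supported in $|k|\sim\mu$ and $f_2,f_3$ supported in $|k|\sim\lambda$. Then, for any signs,
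\[
\sum_{\substack{k+m+n=0\\|\omega(k)\pm\omega(m)\pm\omega(n)|\le\ve}}f_1(k)f_2(m)f_3(n)
\lesssim\frac{\lambda^2}{\mu^{1/2}}\,\ve\,\Log^{1/2}(1/\ve)\prod_{j=1}^3\|f_j\|_{\ell^2}.
\]
\end{theorem}

For $\mu=\lambda$, counting gives the factor $\lambda^{3/2}\ve^{1/2}$. Up to the logarithm, Theorem \ref{FFF} doubles the power of $\ve$.

The second estimate concerns the FFS term $\cF(U):=\lpv\wt B(U_f,U_f)$, which forces the potential vorticity. Write $k_H=(k_1,k_2)$, let $f_\lambda$ denote the dyadic pieces of $f$, and set
\[
\|f\|_{\cA}=\sum_{k_3}\Big(\sum_{k_H}|\hat f(k)|^2\Big)^{1/2},\qquad
\|f\|_{\cB^\ell}=\sum_\lambda\lambda^\ell\|f_\lambda\|_{\cA}.
\]
The space $\cB^{-1}$ has the critical scaling for a vorticity.

\begin{theorem}\label{FFS}
If $\delta^*\le C_0\km^{-2/3}$, then $\|\cF(U)\|_{\cB^{-1}}\lesssim\|U_f\|_{H^1}^2$.
\end{theorem}

Neither exponent can be lowered in these estimates.

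\begin{theorem}\label{sharp}
Fix $c>0$ and $0<\vartheta<1$, and let $\lambda$ be large.
\begin{enumerate}
\item[(i)] If $\eta\notin[\frac12,2]$ and $\delta=c\km^{-\vartheta}$, there are nonzero real fast fields $U,V,W$ with wavenumbers $\sim\lambda$ such that
\[
|\ip{\wt B(U,V),W}|\gtrsim\lambda^{5/2-\vartheta}\|U\|_{L^2}\|V\|_{L^2}\|W\|_{L^2}.
\]
\item[(ii)] If $\delta^*=c\km^{-\vartheta}$, there is a nonzero real fast field $U$ with wavenumbers $\sim\lambda$ such that
\[
\|\cF(U)\|_{B^{-2}_{\infty,\infty}}\gtrsim\lambda^{1-3\vartheta/2}\|U\|_{H^1}^2 .
\]
\end{enumerate}
\end{theorem}

Thus for $\vartheta<\frac12$ the FFF term exceeds the size $\lambda^2$ that viscosity and energy can balance. For $\vartheta<\frac23$, the energy dissipation does not control the FFS forcing even in $B^{-2}_{\infty,\infty}$, the largest critical space for a vorticity. The restriction on $\eta$ in (i) is natural: for $\frac12<\eta<2$ there are no FFF triads once $\delta$ is small.

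\begin{remark}
Theorem \ref{sharp} concerns estimates and does not show blow-up. Global existence beyond \eqref{band} is left open. Also, the bound in Theorem \ref{main} is an iterated exponential. For the narrower bands of \cite{CS}, the bound proved there is better, and its slow part does not involve $\|(U_0)_f\|_{H^1}$.
\end{remark}

\subsection{Literature review}
For the exactly resonant limit of \eqref{bous}, see Embid and Majda \cite{EM} and Babin, Mahalov and Nicolaenko \cite{BMN}. The regularity theory in \cite{BMN} bounds a restricted convolution by the square root of a lattice point count. Kishimoto and Yoneda \cite{KY} improved the count of exact resonances for the rotating Navier--Stokes equations by arithmetic methods. Cheng and Sakellaris carried the counting method over to near resonances, first for the rotating Navier--Stokes equations with $\delta\log(1/\delta)\lesssim\km^{-1}$ \cite{CS0}, and then for \eqref{bous} \cite{CS}. We know of no later work that widens their bandwidths. The resonant geometry of the planar Boussinesq system has been studied, for a different purpose, by Xiang \cite{X}.

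Several of our tools are borrowed. Convolution estimates under transversality of three hypersurfaces are due to Bennett, Carbery and Wright \cite{BCW} and to Bejenaru, Herr and Tataru \cite{BHT}. Lemma \ref{swap} is the Cauchy--Schwarz argument of Koch and Steinerberger \cite{KS}, with a partition added. Decompositions by the size of a transversality determinant are familiar from dispersive equations; see Kinoshita and Schippa \cite{KiS}. The splitting in Section \ref{slowS} is in the spirit of Calder\'on \cite{Ca} and of Gallagher and Planchon \cite{GP}, and our anisotropic norms are variants of those of Iftimie \cite{If}. A logarithmic loss is absorbed as in Tao \cite{Tao}. The proportionality of the FFS coefficient to the frequency mismatch is a key point of \cite{CS}; we need a refinement of it.

Sections \ref{notS} and \ref{preS} contain notation and preliminaries. Section \ref{convS} reduces restricted convolution estimates to volume estimates, and Section \ref{geomS} proves these for FFF interactions. Theorems \ref{main}--\ref{FFS} are proved in Section \ref{proofS}, and Theorem \ref{sharp} in Appendix \ref{lowA}.

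\section{Notation}\label{notS}
We write $f=\sum_{k}\hat f(k)e^{\ri k\cdot x}$ and normalize the measure of $\T$ to be one. We set $\|f\|_{H^\ell}^2=\sum_{k\in\K}|k|^{2\ell}|\hat f(k)|^2$. For $\lambda=2,4,\dots$, the piece $f_\lambda$ contains the modes $\lambda/2<|k|\le\lambda$, and $f_1$ contains the modes $|k|\le1$. Implied constants may depend on $\eta,\mathsf L_1,\mathsf L_2,C_0,\nu$, but never on $N$.

Continuous wavevectors are written $\xi=(x,y,z)$ and $\xi_j=(x_j,y_j,z_j)$. The index $j$ is taken modulo $3$. We put $\omega_-=\min\{1,\eta\}$ and $\omega_+=\max\{1,\eta\}$.

\section{Preliminaries}\label{preS}
\subsection{Energy and potential vorticity}
The retained interactions are invariant under a simultaneous change of sign of all wavevectors and all $\sigma_j$, so $\wt B$ maps real fields to real fields. They are also invariant under $(m,\sigma_2)\leftrightarrow(n,\sigma_3)$. For real fields, this exchange reverses the sign of each term of $\ip{\wt B(U,V),V}$, by incompressibility. Hence $\ip{\wt B(U,V),V}=0$, and smooth solutions of \eqref{NR} satisfy
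\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2+2\nu\int_{t_0}^t\|U\|_{H^1}^2\,dt'\le\|U(t_0)\|_{L^2}^2 .
\end{equation}

The velocity of $U_s$ is $V[Q]=(-\partial_2,\partial_1,0)\Delta_\eta^{-1}Q$, where $\Delta_\eta=\partial_1^2+\partial_2^2+\eta^2\partial_3^2$. Put $\sN(a,b)=V[a]\cdot\nabla b=\nabla\cdot(V[a]b)$. By Lemma \ref{ertel} in Appendix \ref{coefA}, applying $\lpv$ to \eqref{NR} gives
\begin{equation}\label{pv}
\partial_tQ+\wt A_0Q+\sN(Q,Q)=-\cF(U),
\end{equation}
where $\wt A_0$ has symbol $\nu_k^0|k|^2$. The same lemma gives
\begin{equation}\label{null}
|\hat\cF(-n)|\lesssim\sum_{\substack{k+m+n=0\\|\omega(k)-\omega(m)|\le\delta^*}}\delta^*\,|k\times m|\,|\hat U_f(k)|\,|\hat U_f(m)| .
\end{equation}

\subsection{The dispersion relation}
In terms of the latitude $\theta$ of $\xi$, we have $\omega(\xi)=F(\theta):=(\cos^2\theta+\eta^2\sin^2\theta)^{1/2}$. With $e_\theta$ the unit vector along the meridian,
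\begin{equation}\label{grad}
\begin{gathered}
g(\xi):=\nabla\omega(\xi)=\frac{F'(\theta)}{|\xi|}e_\theta=\beta e_3-\gamma\xi,\\
F'=\frac{(\eta^2-1)\sin\theta\cos\theta}{F},\qquad
\beta=\frac{(\eta^2-1)z}{\omega|\xi|^2},\qquad\gamma=\frac{(\eta^2-1)z^2}{\omega|\xi|^4}.
\end{gathered}
\end{equation}
Thus $g$ vanishes exactly in the horizontal and vertical directions, which we call \emph{critical}. There $\omega$ takes its extreme values $\omega_\pm$. Moreover, $|\xi||g(\xi)|$ is comparable to the angular distance from $\xi$ to the critical directions. At a critical unit vector, the Hessian $H=\nabla^2\omega$ equals
\begin{equation}\label{hess}
(\eta^2-1)\,e_3\otimes e_3\quad\text{(horizontal)},\qquad \frac{1-\eta^2}{\eta}(I-e_3\otimes e_3)\quad\text{(vertical)}.
\end{equation}

\begin{lemma}\label{concave}
The function $F''/F'$ is strictly decreasing between consecutive multiples of $\pi/2$.
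\end{lemma}
\begin{proof}
Put $\zeta=\cos\theta+\ri\eta\sin\theta$. Then $F=|\zeta|$ and $(\log\zeta)''=(\eta^2-1)/\zeta^2$. Hence
\[
(\log|F'|)''\le-\frac1{\sin^2\theta\cos^2\theta}+\frac{|\eta^2-1|}{\cos^2\theta+\eta^2\sin^2\theta}<0,
\]
because $|\eta^2-1|<\max\{1,\eta^2\}$.
\end{proof}

\subsection{A volume bound}
\begin{lemma}\label{jac}
Let $\Psi_t$ be a semialgebraic family of $C^1$ maps from open subsets of $\R^d$ to $\R^d$. If $|\det\nabla\Psi_t|\ge J>0$ on a measurable set $E$, then $|E|\lesssim J^{-1}|\Psi_t(E)|$, uniformly in $t$.
\end{lemma}
\begin{proof}
The fibres of a semialgebraic map have a uniformly bounded number of connected components \cite[\S9.3]{BCR}. A point of $E$ is isolated in its fibre, so $\Psi_t|_E$ has uniformly bounded multiplicity. The area formula gives the claim.
\end{proof}
All maps to which we apply Lemma \ref{jac} are built from rational functions and square roots. The fixed wavevectors and unit vectors serve as the parameter $t$.

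\section{Restricted convolution}\label{convS}
A \emph{triad} is a triple of nonzero vectors of $\R^3$ with $\xi_1+\xi_2+\xi_3=0$. Fix signs $\sigma_j\in\{\pm\}$ and put
\[
\omega_j=\sigma_j\omega(\xi_j),\qquad v_j=\sigma_jg(\xi_j),\qquad H_j=\sigma_jH(\xi_j),\qquad \Phi=\omega_1+\omega_2+\omega_3,
\]
\[
D=v_1\times v_2+v_2\times v_3+v_3\times v_1=(v_1-v_3)\times(v_2-v_3).
\]
The vector $D$ vanishes exactly when the three group velocities $v_j$ lie on a line.

For a measurable set $\cE$ of triads, let $\|\cE\|$ be the best constant in
\[
\int_{\cE}f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,d\xi_1d\xi_3\le\|\cE\|\prod_j\|f_j\|_{L^2},\qquad f_j\ge0 .
\]
This quantity is subadditive in $\cE$ and invariant under relabelling. Let $\cE_\zeta=\{\xi_1:(\xi_1,-\xi_1-\zeta,\zeta)\in\cE\}$ be the fibre over $\xi_3=\zeta$. The Cauchy--Schwarz inequality gives the counting bound
\begin{equation}\label{count}
\|\cE\|^2\le\sup_\zeta|\cE_\zeta| .
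\end{equation}

\subsection{Comparing two triads with a common wavevector}
\begin{lemma}\label{swap}
Suppose that each fibre $\cE_\zeta$ is partitioned, measurably in $\zeta$, into at most $M$ classes. Let $Z(\xi_1,\xi_2')$ be the set of $\zeta$ for which $\xi_1$ and $\xi_1':=-\xi_2'-\zeta$ belong to the same class of $\cE_\zeta$. Then
\[
\|\cE\|^2\le M\sup_{\xi_1,\xi_2'}|Z(\xi_1,\xi_2')| .
\]
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality first over the classes $C$, and then in each class:
\[
\Big(\int_{\cE_\zeta}f_1(\xi_1)f_2(-\xi_1-\zeta)\,d\xi_1\Big)^2\le M\sum_C\int_Cf_1(\xi_1)^2d\xi_1\int_Cf_2(-\xi_1'-\zeta)^2d\xi_1' .
\]
Integrate in $\zeta$ and substitute $\xi_2'=-\xi_1'-\zeta$. The right side becomes
\[
M\iint f_1(\xi_1)^2f_2(\xi_2')^2\,|Z(\xi_1,\xi_2')|\,d\xi_1d\xi_2' .
\]
One more application of the Cauchy--Schwarz inequality, in $\zeta$, completes the proof.
\end{proof}

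\subsection{Decomposition by the size of $D$}
We say that a set of triads has \emph{scale} $\kappa\in(0,1]$ if $|\xi_1|\sim\kappa$ and $|\xi_2|\sim|\xi_3|\sim1$ on it.

\begin{lemma}\label{whitney}
Let $\cR\subset\cR'$ have scale $\kappa$, and let $\cR'$ contain all triads within distance $c_0\kappa$ of $\cR$, for a fixed $c_0>0$. Suppose that, for all $\zeta$ and all $\epsilon,\tau>0$,
\begin{equation}\label{vol}
\big|\big(\cR'\cap\{|\Phi|\le\epsilon,\ |D|\le\tau\}\big)_\zeta\big|\lesssim\kappa^2\epsilon\,\tau^2 .
\end{equation}
Then $\|\cR\cap\{|\Phi|\le\ve\}\|^2\lesssim\kappa^{-1}\ve^2\Log(1/\ve)$ for $0<\ve\le1$.
\end{lemma}
\begin{proof}
At scale $\kappa$ we have $|v_1|\lesssim\kappa^{-1}$ and $|H_1|\lesssim\kappa^{-2}$, while $v_2,v_3,H_2,H_3$ are bounded. Hence $|D|\lesssim\kappa^{-1}$. Moreover, moving the three vectors independently by at most $r\ll\kappa$ changes $\Phi$ by $O(r/\kappa)$ and $D$ by $O(r/\kappa^2)$.

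Put $\tau_0=(\ve\kappa^{-3})^{1/2}$. By \eqref{count} and \eqref{vol}, the part where $|D|\le\tau_0$ has squared norm $\lesssim\kappa^{-1}\ve^2$. Let $\cE$ be the remaining part. Divide each fibre $\cE_\zeta$ according to the level $\tau<|D|\le2\tau$, where $\tau=2^i\tau_0\lesssim\kappa^{-1}$. There are $O(\Log(1/\ve))$ levels. Divide level $\tau$ further by a grid of cubes of diameter $r=c\kappa^2\tau$, with $c$ a small constant.

A cube that meets level $\tau$ lies in the fibre of $\cR'$. On it, $|D|\le3\tau$ and $|\Phi|\lesssim\ve+\kappa\tau\lesssim\kappa\tau$. By \eqref{vol}, the number of such cubes is $\lesssim\kappa^2\cdot\kappa\tau\cdot\tau^2/r^3\sim\kappa^{-3}$. We therefore have $M\lesssim\kappa^{-3}\Log(1/\ve)$ classes.

Now fix $\xi_1,\xi_2'$, and let $D^0$ be the value of $D$ at the triad $(\xi_1,\xi_2',-\xi_1-\xi_2')$. Let $\zeta\in Z(\xi_1,\xi_2')$, with the common class at level $\tau$. Then $|\xi_1+\xi_2'+\zeta|=|\xi_1-\xi_1'|\le r$, and hence $\tau\sim|D^0|$. So $Z$ lies in a ball of radius $O(\kappa^2|D^0|)$. On $Z$, the functions
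\begin{equation}\label{phi12}
\Phi_1(\zeta)=\Phi(\xi_1,-\xi_1-\zeta,\zeta),\qquad\Phi_2(\zeta)=\Phi(-\xi_2'-\zeta,\xi_2',\zeta)
\end{equation}
are bounded by $\ve$, and
\[
\nabla\Phi_2\times\nabla\Phi_1=\big(v_3(\zeta)-v_1(\xi_1')\big)\times\big(v_3(\zeta)-v_2(-\xi_1-\zeta)\big)=D^0+O(c\tau).
\]
Thus the map $\zeta\mapsto(\Phi_1,\Phi_2,\zeta\cdot D^0/|D^0|)$ has Jacobian $\gtrsim|D^0|$ in modulus on $Z$. Lemma \ref{jac} gives $|Z|\lesssim\kappa^2\ve^2$, and Lemma \ref{swap} completes the proof.
\end{proof}

\section{Geometry of the FFF interactions}\label{geomS}
This section proves the continuous version of Theorem \ref{FFF}.

\begin{proposition}\label{cont}
If $\cR$ has scale $\kappa$, then $\|\cR\cap\{|\Phi|\le\ve\}\|^2\lesssim\kappa^{-1}\ve^2\Log(1/\ve)$ for all $\ve>0$.
\end{proposition}

By \eqref{count} we have $\|\cR\|^2\lesssim\kappa^3$, so we may assume that $\ve$ is small.

\subsection{Resonant triads with collinear group velocities}
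Write $v_j=\beta_je_3-\gamma_j\xi_j$, where $\beta_j,\gamma_j$ are given by \eqref{grad} with the signed frequency $\omega_j$. The number $S=e_3\cdot(\xi_j\times\xi_{j+1})$ does not depend on $j$, and it vanishes exactly when the triad lies in a vertical plane. Expanding, we find
\begin{equation}\label{Did}
D\cdot e_3=S\,\Gamma,\quad\text{with}\quad\Gamma:=\sum_j\gamma_j\gamma_{j+1},\qquad\quad D\cdot v_1=S\sum_j\beta_j\gamma_{j+1}\gamma_{j+2}.
\end{equation}
If $\Phi=0$, the three numbers $|\omega_j|$ cannot all be equal. In particular, the $\xi_j$ are then pairwise non-parallel and not all horizontal.

\begin{lemma}\label{plane}
A triad with $\Phi=0$ and $D=0$ lies in a vertical plane.
\end{lemma}
\begin{proof}
Suppose that $S\ne0$, so that both sums in \eqref{Did} vanish. If one $\gamma_j$ were zero, a second would be zero too, and the triad would be horizontal. So all $z_j\ne0$, and $\sum1/\gamma_j=\sum\beta_j/\gamma_j=0$. With $s_j=|\xi_j|^2/z_j$, these equations read
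\[
\sum\omega_js_j^2=0,\qquad\sum s_j=0 .
\]
Also $\sum s_j\omega_j^2=\sum s_j+(\eta^2-1)\sum z_j=0$. Since the $\omega_j^2$ are not all equal, it follows that $s_j=t(\omega_{j+1}^2-\omega_{j+2}^2)$ with $t\ne0$. But $\sum\omega_j=0$ implies
\[
\sum_j\omega_j(\omega_{j+1}^2-\omega_{j+2}^2)^2=-\tfrac32\,\omega_1\omega_2\omega_3\,(\omega_1^2+\omega_2^2+\omega_3^2)\ne0,
\]
which is a contradiction.
\end{proof}

Consider such a triad, and rotate it about $e_3$ into the plane $y=0$. The $v_j$ lie in this plane and satisfy $v_j\perp\xi_j$. They are not all equal. Otherwise they would all vanish, whereas the plane contains only two critical lines. Hence
\[
v_{j+1}-v_{j+2}=\alpha_je,\qquad \alpha_1+\alpha_2+\alpha_3=0,
\]
for a unit vector $e$ in the plane and numbers $\alpha_j$ that are not all zero. Let $d$ be a unit vector in the plane orthogonal to $e$. Since $\omega$ is even in $y$, the restriction of $\alpha_jH_j$ to $e^\perp$ is diagonal in the basis $(d,e_2)$. Its entries are
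\[
p_j=\alpha_jH_j(d,d),\qquad q_j=\alpha_jH_j(e_2,e_2)=-\alpha_j\gamma_j .
\]

\begin{lemma}\label{second}
After relabelling, one of the following holds:
\begin{enumerate}
\item[(a)] $\alpha_3\ne0$, $p_1\ne p_2$ and $q_1\ne q_2$;
\item[(b)] $p_1=p_2=p_3\ne0$ and $q_1+q_2-q_3\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that one velocity vanishes. The other two are then parallel. Since they are orthogonal to non-parallel vectors of the plane, one of them vanishes too. Label the triad so that $\xi_1$ is vertical, $\xi_3$ is horizontal and $v_2\ne0$. Then $\alpha_2=0$ and $\alpha_1=-\alpha_3\ne0$, and $d$ is parallel to $\xi_2$. So $p_2=q_2=0$, while $p_1,q_1\ne0$ by \eqref{hess}. This is case (a).

Now suppose that all $v_j\ne0$. Write
\[
d=(\cos\theta_0,0,\sin\theta_0),\qquad\xi_j=r_j(\cos\theta_j,0,\sin\theta_j),\qquad\psi_j=\theta_0-\theta_j,
\]
where $r_j\neq0$ may have either sign. The number
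\begin{equation}\label{bdef}
b=v_j\cdot d=\sigma_jF'(\theta_j)\sin\psi_j/r_j
\end{equation}
does not depend on $j$. At most one $\sin\psi_j$ vanishes, so $b\ne0$, and then no $\sin\psi_j$ vanishes.

From $\sum\xi_j=0$ and $\sum v_j\cdot\xi_j=0$ we see that the vector $(e\cdot\xi_j)_j$ is orthogonal to $(1,1,1)$ and to $(e\cdot v_j)_j$. It is therefore proportional to $(\alpha_j)_j$. That is, $\alpha_j=tr_j\sin\psi_j$ with $t\ne0$. Differentiation in polar coordinates gives
\[
H_j(d,d)=\frac{\sigma_j}{r_j^2}\big(F''(\theta_j)\sin^2\psi_j-2F'(\theta_j)\sin\psi_j\cos\psi_j\big),\qquad\gamma_j=\frac{\sigma_j}{r_j^2}F'(\theta_j)\tan\theta_j .
\]
Consequently
\[
q_j=-tb\tan\theta_j,\qquad p_j=tb\sin^2\psi_j\;\Theta(\theta_j),\qquad \Theta(\theta):=\frac{F''(\theta)}{F'(\theta)}-2\cot(\theta_0-\theta).
\]
The $q_j$ are nonzero and pairwise distinct. If two of the $p_j$ differ, we are in case (a).

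Otherwise $p_1=p_2=p_3$. The three numbers $q_j+q_{j+1}-q_{j+2}$ cannot all vanish, so for (b) it remains to exclude $p_1=p_2=p_3=0$. Suppose that this happens. We may arrange that $\theta_0<\theta_1<\theta_2<\theta_3<\theta_0+\pi$. The multiples of $\pi/2$ cut $(\theta_0,\theta_0+\pi)$ into at most three intervals, and by Lemma \ref{concave} the function $\Theta$ is strictly decreasing on each. So the zeros $\theta_1,\theta_2,\theta_3$ lie in three consecutive intervals, and the signs of $F'(\theta_j)$ alternate. The signs of the $r_j$ also alternate, because $\sum\xi_j=0$. Finally, all $\sin\psi_j$ are negative. Now \eqref{bdef} forces $\sigma_1=\sigma_2=\sigma_3$, which contradicts $\Phi=0$.
\end{proof}

\subsection{Comparable wavenumbers}
\begin{proof}[Proof of Proposition \ref{cont} for $\kappa\ge\kappa_0$, with any fixed $\kappa_0>0$]
By compactness, it suffices to treat a small neighbourhood of one triad. All three vectors have size $\sim1$, so we may relabel them freely and use Lemma \ref{whitney} with $\kappa=1$. If $\Phi\ne0$ at the triad, there is nothing to prove for small $\ve$.

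If $D\ne0$ at the triad, then $\nabla_{\xi_1}\Phi=v_1-v_2\ne0$ along the fibre, and $|D|\gtrsim1$ nearby. Hence \eqref{vol} holds.

Let $\Phi=0$ and $D=0$, and suppose we are in case (a) of Lemma \ref{second}. Move $\xi_1$ in a direction $h$, keeping $\xi_3$ fixed. At the triad,
\[
\partial_h\Phi=\alpha_3\,e\cdot h,\qquad\partial_hD=(\alpha_1H_1h-\alpha_2H_2h)\times e .
\]
So the map $\xi_1\mapsto(\Phi,D\cdot d,D\cdot e_2)$ has Jacobian $\pm\alpha_3(p_1-p_2)(q_1-q_2)\ne0$. By Lemma \ref{jac}, \eqref{vol} holds in a neighbourhood.

In case (b) we use Lemma \ref{swap} with $M=1$. Let $\Phi_1,\Phi_2$ be as in \eqref{phi12}, and put $\Psi=\alpha_2\Phi_1+\alpha_1\Phi_2$. All $\alpha_j$ are nonzero. At the triad,
\[
\nabla\Phi_1=-\alpha_1e,\qquad\nabla\Phi_2=\alpha_2e,\qquad\nabla\Psi=0,\qquad\nabla^2\Psi=\alpha_1H_1+\alpha_2H_2-\alpha_3H_3 .
\]
Use $(\Phi_1,\zeta\cdot d,\zeta\cdot e_2)$ as local coordinates for $\zeta$. Since $\nabla\Psi=0$, the Hessian of $\Psi$ in the last two coordinates is $\operatorname{diag}(p_1,q_1+q_2-q_3)$, which is invertible. Apply the Morse lemma with the parameters $(\Phi_1,\xi_1,\xi_2')$. It replaces the last two coordinates by coordinates $(s_1,s_2)$ in which $\Psi=c\pm s_1^2\pm s_2^2$, with $c$ depending only on the parameters. In a bounded region, the set $\{|c\pm s_1^2\pm s_2^2|\lesssim\ve\}$ has area $O(\ve\Log(1/\ve))$, uniformly in $c$. Integrating over $|\Phi_1|\le\ve$ gives $|Z|\lesssim\ve^2\Log(1/\ve)$, as required.
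\end{proof}

\subsection{One small wavenumber}
\begin{proof}[Proof of Proposition \ref{cont} for small $\kappa$]
We choose small constants $\epsilon_0$, $\tau_1$, $\kappa_0$, in this order, and let $\kappa\le\kappa_0$. The symbol $o(1)$ denotes a quantity that is as small as we wish once $\tau_1$ and $\kappa_0$ are small. We work on triads of scale $\kappa$ with $|\Phi|\le\epsilon_0$. Since $\omega(\xi_2)-\omega(\xi_3)=O(\kappa)$, necessarily $\sigma_2=\sigma_3=-\sigma_1$, and we may take $\sigma_1=+$.

Suppose first that $\eta\in\{\frac12,2\}$, so that $\omega_+=2\omega_-$. Then $|\Phi|\le\ve$ forces $\omega(\xi_1)\ge\omega_+-\ve$ and $\omega(\xi_2),\omega(\xi_3)\le\omega_-+\ve$. For $\eta=2$, the vector $\xi_1$ is nearly vertical and $|z_2|,|z_3|\lesssim\sqrt\ve$. Hence $\kappa\sim|z_1|\lesssim\sqrt\ve$. For $\eta=\frac12$, the same argument applies to the horizontal components. In both cases \eqref{count} gives the bound $\kappa^3\lesssim\kappa^{-1}\ve^2$.

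Now let $\eta\notin\{\frac12,2\}$. It suffices to verify \eqref{vol} on the set $\{|\Phi|\le\epsilon_0\}$, which contains a $c_0\kappa$-neighbourhood of $\{|\Phi|\le\epsilon_0/2\}$. Fix $m=\xi_3$, rotated so that its second component vanishes, and write $\xi=\xi_1=(x,y,z)$. Then
\[
\Phi=\omega(\xi)-\omega(m+\xi)-\omega(m),\qquad D=P\times w,
\]
where
\[
P=\nabla_\xi\Phi=g(\xi)-g(m+\xi),\qquad w=g(m+\xi)+g(m)=2g(m)+O(\kappa).
\]

\emph{Reduction to two configurations.}
We have $\omega(\xi)=2\omega(m)+O(\epsilon_0+\kappa)$. So the absolute latitudes of $\xi$ and $m$ are uniformly separated. By \eqref{grad}, the line of $e_\theta(\xi)$ makes an angle $\gtrsim1$ with the lines of $e_\theta(m)$ and $e_\theta(m+\xi)$. Put $a=|\xi||g(\xi)|$ and $b=|g(m)|$. Since $\omega_+\ne2\omega_-$, the vectors $\xi$ and $m$ cannot both be close to critical directions, so $a+b\gtrsim1$. Hence
\[
|P|\gtrsim|g(\xi)|+|g(m+\xi)|\gtrsim1 .
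\]
Lemma \ref{jac}, applied to $\Phi$ and two Cartesian coordinates, gives $|\{\xi:|\Phi|\le\epsilon\}|\lesssim\kappa^2\epsilon$. This proves \eqref{vol} for $\tau\ge\tau_1$.

From now on let $|D|\le\tau\le\tau_1$. Since $D=g(\xi)\times w-g(m+\xi)\times g(m)$, we have
\begin{equation}\label{gw}
|g(\xi)\times w|\le\tau_1+O(\kappa b).
\end{equation}
The left side is at least $c\,ab/\kappa-O(1)$, so $ab\lesssim\kappa$. Therefore either
\[
\text{(I)}\quad a\lesssim\kappa,\ \ b\sim1,\qquad\text{or}\qquad\text{(II)}\quad b\lesssim\kappa,\ \ a\sim1 .
\]

In each case we show that $|y|\lesssim\tau$, and then bound areas in vertical planes. For the first step, \eqref{Did} gives
\begin{equation}\label{ybound}
|y|\,|m_H|\,|\Gamma|\le\tau,\qquad\Gamma=\gamma_2\gamma_3+\gamma_1(\gamma_2+\gamma_3),
\end{equation}
and $\gamma_2,\gamma_3$ have the same sign. For the second step, restrict $\xi$ to a vertical plane with unit normal $\mathsf n$. Up to sign, the Jacobian of $\xi\mapsto(\Phi,D\cdot\mathsf n)$ on this plane is the derivative of $D\cdot\mathsf n$ along $h=\mathsf n\times P$. It equals
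\begin{equation}\label{J}
J=H(m+\xi)(h,h)+\big(H(\xi)-H(m+\xi)\big)(h,w\times\mathsf n).
\end{equation}
If $|J|\gtrsim\kappa^{-2}$ on our set, Lemma \ref{jac} shows that its section by the plane has area $\lesssim\kappa^2\epsilon\tau$.

\emph{Case} (I). By \eqref{gw}, $|g(\xi)|=o(1)$. Also $|m_H|\sim|\gamma_2|\sim|\gamma_3|\sim1$. If $\xi$ is nearly vertical, then $|\gamma_1|\sim\kappa^{-2}$. If $\xi$ is nearly horizontal, then $|\gamma_1|\sim|g(\xi)|^2=o(1)$. In both cases $|\Gamma|\gtrsim1$, and \eqref{ybound} gives $|y|\lesssim\tau$.

Use the planes $y=\mathrm{const}$, so that $\mathsf n=e_2$. Then $h=-e_2\times g(m)+o(1)$ has size $\sim1$ and is nearly parallel to $m$. Moreover $w\times\mathsf n=2h+o(1)$. Thus $J=2H(\xi)(h,h)+o(1)\kappa^{-2}$. The matrix $|\xi|^2H(\xi)$ is within $o(1)$ of one of the matrices \eqref{hess}, and $m$ is away from the critical directions. So $|J|\sim\kappa^{-2}$, and integration in $y$ gives \eqref{vol}.

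\emph{Case} (II). Here $m$ and $m+\xi$ are within an angle $O(\kappa)$ of a critical direction, and $|g(m)|,|g(m+\xi)|\lesssim\kappa$. So $w$ is within $O(\kappa^2)$ of the vertical axis if $m$ is nearly horizontal, and within $O(\kappa^2)$ of the horizontal plane if $m$ is nearly vertical. The vector $g(\xi)$ has size $\sim\kappa^{-1}$ and makes an angle $\gtrsim1$ with both of these subspaces. Hence \eqref{gw} gives
\[
|w|\lesssim\kappa(\tau_1+\kappa)=o(1)\kappa .
\]
Next, $|\gamma_1|\sim\kappa^{-2}$ and $|\gamma_j|\sim z_j^2$ for $j=2,3$. So $|\Gamma|\gtrsim\kappa^{-2}(z_2^2+z_3^2)$. If $m$ is nearly horizontal, then $|m_H|\sim1$ and $z_2^2+z_3^2\gtrsim z^2\sim\kappa^2$. If $m$ is nearly vertical, then $z_3^2\sim1$ and
\[
\kappa\lesssim|m_H|+|(m+\xi)_H|\sim|g(m)|+|g(m+\xi)|\le2|g(m)|+|w|,
\]
which gives $|m_H|\gtrsim\kappa$. In both cases $|m_H||\Gamma|\gtrsim1$, and again $|y|\lesssim\tau$. Since $|\xi_H|\sim\kappa$, the azimuth $\phi$ of $\xi$ is confined to a set of measure $O(\tau/\kappa)$.

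Use the half-planes $\phi=\mathrm{const}$. Then $h=\mathsf n\times g(\xi)+O(\kappa)$ has size $\sim\kappa^{-1}$ and is nearly parallel to $\xi$, which is away from the critical directions. By \eqref{hess}, the first term in \eqref{J} has size $\sim\kappa^{-2}$. The second is $O(\kappa^{-3}|w|)=o(1)\kappa^{-2}$. So $|J|\sim\kappa^{-2}$. In cylindrical coordinates, the volume is $\lesssim\kappa\cdot(\tau/\kappa)\cdot\kappa^2\epsilon\tau$, which is \eqref{vol}.
\end{proof}

\section{Proof of the main results}\label{proofS}
\subsection{Proof of Theorem \ref{FFF} (FFF estimate)}
Let $C$ be a large constant. If $\mu\le C\lambda\sqrt\ve$, the unrestricted sum is at most a constant times $\mu^{3/2}\prod\|f_j\|_{\ell^2}$, and $\mu^{3/2}\lesssim\lambda^2\mu^{-1/2}\ve$.

Otherwise $\mu$ is large and $1/\mu\le1/(\lambda\sqrt\ve)\le\ve$. Let $\Box$ be the fundamental cell of the lattice, centred at the origin. Put $\tilde f_j=\sum_kf_j(k)\mathbf 1_{k+\Box}$ for $j=1,2$, and $\tilde f_3=\sum_nf_3(n)\mathbf 1_{n+2\Box}$. Let $(k,m,n)$ occur in the sum, and let $\xi_1\in k+\Box$ and $\xi_2\in m+\Box$. Then $\xi_3\in n+2\Box$ and $|\Phi|\le\ve+O(1/\mu)\lesssim\ve$. So the sum is bounded by a constant times the integral of $\tilde f_1\tilde f_2\tilde f_3$ over the triads with $|\Phi|\lesssim\ve$. Rescaling by $\lambda$ produces a factor $\lambda^{3/2}$. Proposition \ref{cont} with $\kappa=\mu/\lambda$ gives the result. \qed

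\subsection{Proof of Theorem \ref{FFS} (FFS estimate)}
Localize \eqref{null} to $|k|\sim\lambda_1$, $|m|\sim\lambda_2$, $|n|\sim\lambda_3$. By symmetry, assume $\lambda_1\le\lambda_2$. Let $\mu$ and $\lambda$ be the least and the greatest of the $\lambda_j$, and put $\ve=\lambda^{-2/3}$. Since $k\times m=m\times n=n\times k$, the coefficient in \eqref{null} is $O(\ve\lambda\mu)$. With $c(k)=|k_3|/|k|$, the constraint implies $|c(k)^2-c(m)^2|\lesssim\ve$.

For $h=2^i\sqrt\ve\lesssim1$, define $E_h=\{h/2<c\le h\}$ if $i\ge1$, and $E_h=\{c\le h\}$ if $i=0$. If $k\in E_h$, then $m\in E_{h'}$ for some $h'\sim h$, and
\[
|c(k)-c(m)|\lesssim\ve/h,\qquad|n_3|\lesssim h\lambda .
\]
Fix $m$. Then $|k|$ is confined to an interval of length $O(\mu)$. We compare lattice points with their cells and use spherical coordinates. This shows that the number of admissible $k\in E_h$ is
\[
\lesssim\lambda_1^2\mu\,(\ve/h+1/\lambda_1)\lesssim\lambda^2\mu\,\ve/h .
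\]
By the discrete form of \eqref{count}, the restricted convolution has $\ell^2\times\ell^2\to\ell^2$ norm $\lesssim(\lambda^2\mu\ve/h)^{1/2}$. Only $O(h\lambda)$ values of $n_3$ occur, so passing from $\ell^2$ to $\cA$ costs a factor $(h\lambda)^{1/2}$. The product of these two factors does not depend on $h$. We can therefore sum over $h\sim h'$ by the Cauchy--Schwarz inequality.

With $a_\lambda=\|(U_f)_\lambda\|_{L^2}$, and using $\lambda_1\lambda_2\lambda_3\sim\lambda^2\mu$, the contribution to $\|\cF\|_{\cB^{-1}}$ is
\[
\lesssim\lambda_3^{-1}\cdot\ve\lambda\mu\cdot\ve^{1/2}\lambda^{3/2}\mu^{1/2}\,a_{\lambda_1}a_{\lambda_2}\sim(\mu/\lambda)^{1/2}(\lambda_1a_{\lambda_1})(\lambda_2a_{\lambda_2}).
\]
The two largest $\lambda_j$ are comparable. By Schur's test, the sum over $\lambda_1,\lambda_2,\lambda_3$ is $\lesssim\sum\lambda^2a_\lambda^2$. \qed

\subsection{A critical bound for the slow part}\label{slowS}
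From now on, $U$ solves the Galerkin truncation of \eqref{NR} to the modes $|k|\le R$. By \eqref{energy}, it exists for all time. The truncation is understood in every equation below, and no constant depends on $R$.

The forcing in \eqref{pv} is controlled only in the critical space $\cB^{-1}$, so the enstrophy estimate cannot be applied to $Q$ directly. We split off a small critical part and apply it to the remainder.

\begin{proposition}\label{slow}
There is $\ve_*>0$ with the following property. Let $I$ be an interval with left endpoint $t_0$. If $\int_I\|\cF\|_{\cB^{-1}}dt\le\ve_*$ and $\|Q(t_0)\|_{L^2}\le M$, then $\int_I\|Q\|_{\cB^0}^2\,dt\le C(M)$.
\end{proposition}
\begin{proof}
Let $\Lambda\ge2$ be a number to be chosen, and put
\[
\sT(w,q)=\sum_{\lambda>\Lambda}\sum_{\mu\le\lambda}\sN(w_\mu,q_\lambda).
\]
Write $Q=q+w$, where $q(t_0)=0$ and
\begin{equation}\label{qeq}
\partial_tq+\wt A_0q=-\cF-\sN(q,q)-\sT(w,q).
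\end{equation}
Since $w=Q-q$, this is an ordinary differential equation for $q$, and it is solvable as long as $q$ stays bounded. By \eqref{pv},
\begin{equation}\label{weq}
\partial_tw+\wt A_0w+\sN(Q,w)=\sT(w,q)-\sN(w,q).
\end{equation}

By \eqref{prod1} in Appendix \ref{prodA}, $\|\sN(a_\mu,b_\lambda)\|_{\cB^{-1}}\lesssim\|a_\mu\|_\cA\|b_\lambda\|_\cA$. Together with \eqref{bern}, this gives
\[
\|\sN(q,q)\|_{\cB^{-1}}\lesssim\|q\|_{\cB^0}^2\le\|q\|_{\cB^{-1}}\|q\|_{\cB^1},\qquad
\|\sT(w,q)\|_{\cB^{-1}}\lesssim\Lambda^{-1/2}\|w\|_{L^2}\|q\|_{\cB^1}.
\]
Set
\[
X(t)=\sup_{[t_0,t]}\|q\|_{\cB^{-1}}+\int_{t_0}^t\|q\|_{\cB^1}dt',\qquad W(t)=\sup_{[t_0,t]}\|w\|_{L^2}.
\]
The operator $e^{-t\wt A_0}$ multiplies the $\cA$ norm of the $\lambda$-th piece by at most $e^{-c\lambda^2t}$. Duhamel's formula for \eqref{qeq} therefore gives, for some $C_1\ge1$,
\begin{equation}\label{X}
X\le C_1\big(\ve_*+X^2+\Lambda^{-1/2}WX\big).
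\end{equation}

By \eqref{prod2}, $\|\sN(w_\mu,q_\lambda)\|_{L^2}\lesssim\min\{1,\lambda/\mu\}\,\|w_\mu\|_{L^2}\,\lambda\|q_\lambda\|_\cA$. The right side of \eqref{weq} contains only the terms with $\mu>\lambda$ or with $\mu\le\lambda\le\Lambda$. In the first range the sum over $\mu$ is geometric. In the second it has $O(\log\Lambda)$ terms, and we use the Cauchy--Schwarz inequality. Since $\ip{\sN(Q,w),w}=0$, we obtain, after enlarging $C_1$,
\begin{equation}\label{W}
\frac12\frac d{dt}\|w\|_{L^2}^2+\nu\|w\|_{H^1}^2\le C_1\sqrt{\log\Lambda}\,\|q\|_{\cB^1}\|w\|_{L^2}^2 .
\end{equation}
Hence $W\le M\exp(C_1\sqrt{\log\Lambda}\,X)$.

Take $\ve_*=1/(16C_1^2)$. Choose $\Lambda=\Lambda(M)$ so large that $M\exp(\sqrt{\log\Lambda})\le\Lambda^{1/2}/(8C_1)$. As long as $X\le1/(4C_1)$ and $W\le\Lambda^{1/2}/(4C_1)$, the estimates \eqref{X} and \eqref{W} improve both bounds by a factor of two. By continuity, both bounds hold throughout $I$. Then \eqref{W} also gives $\int_I\|w\|_{H^1}^2dt\le C(M)$. Finally, by \eqref{bern},
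\[
\|Q\|_{\cB^0}^2\lesssim\|q\|_{\cB^{-1}}\|q\|_{\cB^1}+\|w\|_{H^1}^2,
\]
and the claim follows on integrating over $I$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (global bounds)}
\emph{The fast energy inequality.}
For $\ell\in\{\frac14,\frac12,1\}$, test \eqref{NR} with $(-\Delta)^\ell U_f$. The term $N\cL U$ drops out, and
\begin{equation}\label{fast}
\frac12\frac d{dt}\|U_f\|_{H^\ell}^2+\nu\|U_f\|_{H^{\ell+1}}^2\le|T_\ell|+|M_\ell| .
\end{equation}
Here $T_\ell$ is the FFF contribution, and $M_\ell$ is the sum of the SFF and FSF contributions.

In $M_\ell$ we use $|\hat u(k)\cdot m|\le|n||\hat u(k)|$ and discard the restrictions. Since $\|U_s\|_{\cB^1}\sim\|Q\|_{\cB^0}$, estimate \eqref{prod3} and the usual bound $\|fg\|_{H^1}\lesssim\|f\|_{H^2}\|g\|_{H^1}$ give
\begin{equation}\label{M}
|M_\ell|\lesssim\|U_f\|_{H^\ell}\|U_f\|_{H^{\ell+1}}\cdot
\begin{cases}\|Q\|_{\cB^0},&\ell<1,\\ \|Q\|_{H^1},&\ell=1.\end{cases}
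\end{equation}

In $T_\ell$ we symmetrize in $m$ and $n$, using $\hat u(k)\cdot m=-\hat u(k)\cdot n$. The resulting coefficient is bounded by
\[
\min\{|m|,|n|\}\,\big||n|^{2\ell}-|m|^{2\ell}\big|\lesssim\min\{|k|,|m|,|n|\}\,\km^{2\ell}.
\]
Apply Theorem \ref{FFF} with $\ve\sim\lambda^{-1/2}$. With $a_\lambda=\|(U_f)_\lambda\|_{L^2}$, we get
\begin{equation}\label{T}
\begin{aligned}
|T_\ell|&\lesssim\sum_\lambda\Big(\sum_{\mu\lesssim\lambda}\mu^{1/2}a_\mu\Big)\lambda^{2\ell+3/2}(\Log\lambda)^{1/2}a_\lambda^2\\
&\lesssim\|U_f\|_{H^{1/4}}\sum_\lambda\lambda^{2\ell+7/4}(\Log\lambda)^{1/2}a_\lambda^2 .
\end{aligned}
\end{equation}

\emph{Partition of the time axis.}
By \eqref{energy} and Theorem \ref{FFS}, $[0,\infty)$ can be divided into at most $1+C\|U_0\|_{L^2}^2$ intervals on each of which $\int\|\cF\|_{\cB^{-1}}dt\le\ve_*$. Let $I$ be one of them, with left endpoint $t_0$. Call a quantity \emph{controlled} if it is bounded by a nondecreasing function of $\|U(t_0)\|_{H^1}$, independent of $I$, $R$ and $N$. By \eqref{energy} and Proposition \ref{slow}, the integral over $I$ of
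\[
G:=\|U_f\|_{H^1}^2+\|Q\|_{\cB^0}^2
\]
is controlled. We now raise the regularity on $I$ in four steps.

\emph{Step 1: $U_f$ in $H^{1/4}$.}
Split the last sum in \eqref{T} at a wavenumber $\Lambda$:
\[
|T_{1/4}|\lesssim\|U_f\|_{H^{1/4}}\Big((\Log\Lambda)^{1/2}\|U_f\|_{H^1}\|U_f\|_{H^{5/4}}+\Lambda^{-1/8}\|U_f\|_{H^{5/4}}^2\Big).
\]
Put $Y=e+\|U_f\|_{H^{1/4}}^2$ and take $\Lambda=CY^4$ with $C$ large. The last term is then absorbed by the dissipation. By \eqref{fast}, \eqref{M} and Young's inequality, $Y'\lesssim G\,Y\log Y$. So $\sup_IY$ is controlled.

\emph{Step 2: $U_f$ in $H^{1/2}$.}
For each $\epsilon>0$ we have $\lambda^{2\ell+7/4}(\Log\lambda)^{1/2}\le\epsilon\lambda^{2\ell+2}+C_\epsilon\lambda^2$. By Step 1 and \eqref{T},
\begin{equation}\label{T2}
|T_\ell|\le\frac\nu4\|U_f\|_{H^{\ell+1}}^2+C'\|U_f\|_{H^1}^2,\qquad\ell\in\{\tfrac12,1\},
\end{equation}
with $C'$ controlled. By \eqref{fast}, \eqref{M} and Gr\"onwall's inequality, the norms of $U_f$ in $L^\infty(I;H^{1/2})$ and $L^2(I;H^{3/2})$ are controlled.

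\emph{Step 3: $Q$ in $L^2$.}
Test \eqref{pv} with $Q$. By Theorem \ref{FFS},
\[
\frac d{dt}\|Q\|_{L^2}^2+\nu\|Q\|_{H^1}^2\lesssim\|\cF\|_{H^{-1}}^2\lesssim\|U_f\|_{H^1}^4\le\|U_f\|_{H^{1/2}}^2\|U_f\|_{H^{3/2}}^2 .
\]
So the norms of $Q$ in $L^\infty(I;L^2)$ and $L^2(I;H^1)$ are controlled.

\emph{Step 4: $U_f$ in $H^1$.}
Use \eqref{fast}, \eqref{M} and \eqref{T2} with $\ell=1$. By Step 3 and Gr\"onwall's inequality, the norms of $U_f$ in $L^\infty(I;H^1)$ and $L^2(I;H^2)$ are controlled.

Since $\|U_s\|_{H^{\ell+1}}\sim\|Q\|_{H^\ell}$, the same norms of $U$ are controlled. Iterating over the intervals gives the bound of Theorem \ref{main}, uniformly in $R$ and $N$.

\emph{Existence and uniqueness.}
Taking absolute values of Fourier coefficients gives
\[
\|\wt B(U,V)\|_{L^2}\lesssim\|U\|_{H^1}\|V\|_{H^{3/2}}.
\]
So for fixed parameters and $T$, the time derivatives of the Galerkin solutions are bounded in $L^2(0,T;L^2)$. By the Aubin--Lions lemma, a subsequence converges in $L^2(0,T;H^{3/2})$ for every $T$. The limit solves \eqref{NR}, obeys the same bound, and is continuous with values in $H^1$. The difference $V$ of two solutions $U$ and $U'$ in this class satisfies
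\[
\frac12\frac d{dt}\|V\|_{L^2}^2+\nu\|V\|_{H^1}^2\le|\ip{\wt B(V,U),V}|\lesssim\|V\|_{H^1}\|U\|_{H^{3/2}}\|V\|_{L^2}.
\]
Gr\"onwall's inequality gives uniqueness. \qed

\appendix
\section{Product estimates}\label{prodA}
The Cauchy--Schwarz inequality in $k_3$ gives
\begin{equation}\label{bern}
\|f_\lambda\|_{L^2}\le\|f_\lambda\|_\cA\lesssim\lambda^{1/2}\|f_\lambda\|_{L^2}.
\end{equation}
In the next lemma, the mean of a product is discarded.

\begin{lemma}
For dyadic $\mu,\lambda$ and $0\le\ell<1$,
\begin{align}
\|f_\mu g_\lambda\|_{\cB^0}&\lesssim\min\{\mu,\lambda\}\,\|f_\mu\|_\cA\|g_\lambda\|_\cA,\label{prod1}\\
\|f_\mu g_\lambda\|_{L^2}&\lesssim\min\{\mu,\lambda\}\,\|f_\mu\|_\cA\|g_\lambda\|_{L^2},\label{prod2}\\
\|fg\|_{H^\ell}&\lesssim\|f\|_{\cB^1}\|g\|_{H^\ell}.\label{prod3}
\end{align}
The same bounds hold for any bilinear expression whose Fourier coefficients are dominated by $|\hat f|*|\hat g|$.
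\end{lemma}
\begin{proof}
Consider convolution on the horizontal lattice, with inputs restricted to discs of radii $\mu,\lambda$ and output restricted to a disc of radius $\lambda'$. Its $\ell^2\times\ell^2\to\ell^2$ norm is $\lesssim\min\{\mu,\lambda,\lambda'\}$. Young's inequality in $k_3$ then gives \eqref{prod1} and \eqref{prod2} for the piece $(f_\mu g_\lambda)_{\lambda'}$, with this factor. This piece vanishes unless the two largest of $\mu,\lambda,\lambda'$ are comparable. So the sum of the factors over $\lambda'$ is $\lesssim\min\{\mu,\lambda\}$.

For \eqref{prod3}, fix $\mu$. The products $f_\mu g_\lambda$ with $\lambda>8\mu$ have wavenumbers $\sim\lambda$ and are almost orthogonal. By \eqref{prod2}, together they contribute $\lesssim\mu\|f_\mu\|_\cA\|g\|_{H^\ell}$. A product with $\lambda\le8\mu$ contributes $\lesssim(\lambda/\mu)^{1-\ell}\mu\|f_\mu\|_\cA\|g\|_{H^\ell}$. Sum over $\lambda$ and then over $\mu$. The last assertion holds because all the norms are monotone in the moduli of the Fourier coefficients.
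\end{proof}

\section{Interaction coefficients}\label{coefA}
Define $R(U,U')=(\nabla\times u)\cdot\nabla\rho'$. The identity \eqref{ert} below is the quadratic part of Ertel's conservation law.

\begin{lemma}\label{ertel}
We have $\lpv B(U_s,U_s)=\sN(Q,Q)$. For $a=\cP_k^+U$ and $b=\cP_m^-U$,
\begin{equation}\label{coef}
\lpv\big(B(a,b)+B(b,a)\big)=\ri\big(\omega(k)-\omega(m)\big)\big(R(a,b)+R(b,a)\big).
\end{equation}
Moreover, \eqref{null} holds.
\end{lemma}
\begin{proof}
The vorticity of $\cL U$ is $\eta\partial_3u+\nabla\rho\times e_3$, and its density is $-u_3$. Hence, for real or complex $U$,
\begin{equation}\label{ert}
\begin{aligned}
\lpv B(U,U)&=u\cdot\nabla\lpv U+\eta\,\partial_3u\cdot\nabla\rho-(\nabla\times u)\cdot\nabla u_3\\
&=u\cdot\nabla\lpv U+R(\cL U,U)+R(U,\cL U).
\end{aligned}
\end{equation}
Since $\cL U_s=0$, the first claim follows. Polarizing \eqref{ert} gives \eqref{coef}, because $\lpv a=\lpv b=0$, $\cL a=\ri\omega(k)a$ and $\cL b=-\ri\omega(m)b$.

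The FFS constraint is symmetric in $k$ and $m$. So $\cF(U)$ is the sum of \eqref{coef} over the retained pairs $(k,m)$. Finally, $R(a,b)$ and $R(b,a)$ are triple products containing both $k$ and $m$, so each is bounded by $|k\times m||a||b|$. This proves \eqref{null}.
\end{proof}

\section{Lower bounds}\label{lowA}
\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Since $\omega_+>2\omega_-$, there are distinct angles $\theta_j\in(0,\pi/2)$ with $F(\theta_1)+F(\theta_2)=F(\theta_3)$. Choose real $r_j\ne0$ so that the vectors $\xi_j=r_j(\cos\theta_j,0,\sin\theta_j)$ sum to zero. For the signs $(+,+,-)$, this triad has $\Phi=0$ and $v_1\ne v_2$.

Let $K_j$ be the set of lattice points within $c_1\lambda$ of $\lambda\xi_j$, with $c_1$ small. Near the triad, the set $\{|\Phi|\le\epsilon\}$ has measure $\sim\epsilon$. Passing to a neighbouring lattice point changes $\Phi$ by $O(1/\lambda)$, which is much smaller than $\lambda^{-\vartheta}$. So $K_1\times K_2\times K_3$ contains $\gtrsim\lambda^{6-\vartheta}$ retained FFF triads.

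The vector $\mathsf p(k)=(e_\theta(k),0)$ is divergence-free and orthogonal to $r_k^0$, so it is fast. Take
\[
U=\sum_{K_1}\mathsf p(k)\cos(k\cdot x),\qquad V=\sum_{K_2}\mathsf p(m)\cos(m\cdot x),\qquad W=\sum_{K_3}\mathsf p(n)\sin(n\cdot x).
\]
Then
\[
\ip{\wt B(U,V),W}=\frac14\sum\big(e_\theta(k)\cdot m\big)\big(e_\theta(m)\cdot e_\theta(n)\big),
\]
summed over these retained triads. At $(\xi_1,\xi_2,\xi_3)$ the two factors equal $\pm r_2\sin(\theta_2-\theta_1)$ and $\pm\cos(\theta_2-\theta_3)$, and both are nonzero. So all terms have the same sign and size $\sim\lambda$. The sum is $\gtrsim\lambda^{7-\vartheta}$ in modulus, while each field has $L^2$ norm $\sim\lambda^{3/2}$.

(ii) Put $\ve=\lambda^{-\vartheta}$ and, with $c_1$ small,
\begin{align*}
K_1&=\{k\in\K:|k_H-(\lambda,0)|\le c_1\lambda,\ |k_3|\le c_1\sqrt\ve\,\lambda\},\\
K_2&=\{m\in\K:|m_H-(0,\lambda)|\le c_1\lambda,\ 4c_1\sqrt\ve\,\lambda\le m_3\le5c_1\sqrt\ve\,\lambda\}.
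\end{align*}
Both sets have $\sim\sqrt\ve\,\lambda^3$ elements. On $K_1\times K_2$, the difference $\omega(k)-\omega(m)$ has a fixed sign and size $\sim\ve$, and its modulus is at most $\delta^*$.

For horizontal wavevectors, $(0,0,1,\pm\ri)/\sqrt2$ are eigenvectors of $\cL$ with eigenvalues $\pm\ri$. So on $K_1\cup K_2$ we may choose $r_k^\pm=(0,0,1,\pm\ri)/\sqrt2+o(1)$ as $\lambda\to\infty$. Let
\[
U=2\operatorname{Re}\Big(\sum_{K_1}r_k^+e^{\ri k\cdot x}+\sum_{K_2}r_m^-e^{\ri m\cdot x}\Big).
\]
For $a=r_k^+e^{\ri k\cdot x}$ and $b=r_m^-e^{\ri m\cdot x}$, we have
\[
\big(R(a,b)+R(b,a)\big)\big|_{x=0}=\ri\,(k\times e_3)\cdot m+o(\lambda^2),
\]
and $(k\times e_3)\cdot m$ is close to $-\lambda^2$.

Only pairs from $K_1\times K_2$ produce wavevectors near $(\lambda,\lambda,0)$. A smooth Fourier cutoff at scale $\lambda$ isolates them, and its kernel is bounded in $L^1$. Evaluating the cut-off function at $x=0$ and using \eqref{coef}, we obtain
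\[
\lambda^2\|\cF(U)\|_{B^{-2}_{\infty,\infty}}\gtrsim\ve\lambda^2(\sqrt\ve\,\lambda^3)^2 .
\]
Since $\|U\|_{H^1}^2\sim\sqrt\ve\,\lambda^5$, the ratio $\|\cF(U)\|_{B^{-2}_{\infty,\infty}}/\|U\|_{H^1}^2$ is $\gtrsim\ve^{3/2}\lambda=\lambda^{1-3\vartheta/2}$.
\end{proof}

\end{document}
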